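\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{statement}{Statement}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fW}{\mathfrak W}

\title{\Large\bf Finite generation and algebraic independence\\ of Vassiliev invariants for knot families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the algebra formed by Vassiliev invariants on a $k$-parametric family of knots. For an arbitrary braiding sequence, we prove that the perturbative coefficients of Chern--Simons Wilson loops can degenerate only along linear subspaces. The number of algebraically independent coefficients is $k$ minus the dimension of the space of periods, i.e.\ of parameter shifts that preserve the Wilson loops. The coefficients generate a finitely generated algebra if and only if every complex line on which they are constant is parallel to a period. For 2-strand evolutionary families we obtain the answer for all Vassiliev invariants: the number of independent ones is the number of flype classes of non-nugatory twist regions, and the algebra is finitely generated exactly for connected sums of 2-strand torus knots. We also prove the conjecture of Lanina and Sleptsov on 1-parametric families, answer their question on families with fewer than $k$ independent invariants, and show that on a polynomial family one Vassiliev invariant separates as many knots as all of them together.
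\end{abstract}

\tableofcontents

\section{Introduction}

Wilson loops are the basic observables of the three-dimensional Chern--Simons theory~\cite{Witten}. They are labelled by a knot $\K\subset S^3$, a simple compact gauge group $G$ and an irreducible representation $R$. In zero framing, after division by the value on the unknot, a Wilson loop has the perturbative expansion
\begin{equation}\label{loop}
 \mathcal H_R^{\K}=\frac{\big\langle {\rm tr}_R\,{\rm Pexp}\oint_{\K}\mathcal A\big\rangle}{\big\langle {\rm tr}_R\,{\rm Pexp}\oint_{\bigcirc}\mathcal A\big\rangle}=\sum_{d\ge0}\hbar^d\,\mathcal H^{\K}_{R,d}\,.
\end{equation}
We take as the definition of this series the value of the Lie algebra weight system of $(G,R)$ on the normalised Kontsevich integral~\cite{CDM}. With a rational normalisation of the invariant form, $\mathcal H_{R,d}$ is a rational Vassiliev invariant of order $\le d$. Not every Vassiliev invariant is a combination of such coefficients~\cite{Vogel}, so we keep the two classes apart.

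Trapp~\cite{Trapp} and Dean~\cite{Dean} found that Vassiliev invariants depend polynomially on the number of twists in a 2-strand braid. The same holds when powers of arbitrary pure braids are inserted in a diagram~\cite{Stoimenow}. Thus a $k$-parametric family of this kind defines a subalgebra of $\Q[n_1,\dots,n_k]$, and relations in this subalgebra are relations between the correlators on the family.

Lanina and Sleptsov~\cite{LS} examined these algebras in many examples and posed three problems. First, there are at most $k$ algebraically independent invariants, and they asked whether there can be fewer. Second, they conjectured that the algebra is finitely generated for $k=1$, and argued that it is infinitely generated for the torus knots $T[m,n]$. They left open the existence of finitely generated examples with $k=2$, in particular among two pretzel families. Third, they showed that $k$ invariants classify the knots of some families, and asked for a smaller complete set.

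In this paper we replace the examples by general theorems. The starting point is that a Wilson loop is a finite sum of exponentials in the family parameters. For twisting this is well known~\cite{Yokota,CK1,CK2} and underlies the evolution method~\cite{MMM}. For arbitrary pure braids we deduce it from the formal unitarity of braid representations built from a real associator, see Marin~\cite{Marin}. Our main step is Lemma~\ref{key}: if the parameters go to infinity while all coefficients of such a sum stay bounded, then the sum is constant along a straight line. Its proof adapts the classical differential argument for the independence of exponentials, cf.~\cite{Ax}.

The closest algebraic results that we know concern generalized power sums. Sergeev and Veselov~\cite{SV}, Brookner, Corwin, Etingof and Sam~\cite{BCES}, and Etingof and Rains~\cite[Proposition 3.1]{ER} showed that the algebras of such sums are finitely generated exactly when the sums have no non-zero common root. Those algebras are graded. The algebras of knot families need not be, and lower order terms can decide the answer, as in Section~\ref{sec:mm2n}.

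\bigskip

The plan is the following. Section~\ref{sec:not} defines the families and their algebras and derives the evolution formulas. The results are stated in Section~\ref{sec:main}. Sections~\ref{sec:one} and~\ref{sec:two} treat one and two parameters. The general proofs occupy Section~\ref{sec:k}, which does not depend on these two sections. Two standard algebraic facts are proved in the Appendices.

\section{Notations and basic terminology}\label{sec:not}

\subsection{Algebras of a knot family}

All Vassiliev invariants take values in $\Q$. We write $n=(n_1,\dots,n_k)$ and $\Q[n]=\Q[n_1,\dots,n_k]$. The derivative along a vector $v$ is $\partial_v$.

\begin{definition}
A family of knots $\K_n$, $n\in\Z^k$, is polynomial if $\V(\K_n)$ is a polynomial in $n$ for every Vassiliev invariant $\V$. These polynomials form the Vassiliev algebra $\fV\subset\Q[n]$ of the family. For a set $\cR$ of pairs $(G,R)$, the Wilson algebra $\fW_\cR\subset\fV$ is generated by the polynomials $\mathcal H^{\K_n}_{R,d}$ with $(G,R)\in\cR$, $d\ge0$.
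\end{definition}

\noindent The set $\cR$ is arbitrary. It may consist of all pairs, or only of the fundamental representation of $SU(2)$, which gives the Jones polynomial $J$ and the algebra $\fW_J$. Generators of an algebra are called primary invariants in~\cite{LS}. The maximal number of algebraically independent elements is the transcendence degree ${\rm trdeg}$.

\begin{definition}
Let $B\subset\Q[n]$ be a subalgebra. A vector $v\in\C^k$ is a period of $B$ if $\partial_vf=0$ for all $f\in B$. A line $n^0+\C v\subset\C^k$, $v\neq0$, is a level line of $B$ if every $f\in B$ is constant on it. A level line is proper if $v$ is not a period.
\end{definition}

\noindent Periods are the solutions of linear equations with rational coefficients. Hence they form a subspace spanned by integer vectors. For $B=\fW_\cR$ we denote it by $L_\cR$. For example, the Jones polynomial of the Kanenobu knots $K(p,q)$ depends only on $p+q$~\cite{Kanenobu}, so $(1,-1)\in L_J$ for this family.

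\subsection{Knot families under consideration}

\paragraph{Braiding sequences.} Take an oriented knot diagram with several disjoint boxes, each crossed by a trivial braid whose strands have arbitrary orientations. In the $j$-th box insert $\beta_j^{\,p_j(n)}$, where $\beta_j$ is a pure braid and $p_j$ is an affine function with integer coefficients. We call the result a {\it braiding sequence}. It is a polynomial family~\cite{Stoimenow}. The $k$-fold braiding sequences of~\cite{Stoimenow,LS} correspond to $p_j(n)=n_j$. Our definition also allows one to fix or identify some parameters.

\paragraph{2-strand evolutionary families.} Let $D\subset S^2$ be a connected 4-valent graph with $k\ge1$ vertices. At each vertex choose an {\it axis}, i.e.\ a pair of opposite corners, and a parity $\varepsilon_i\in\{0,1\}$. Replace the $i$-th vertex by a 2-strand braid along the axis with $n_i\in\varepsilon_i+2\Z$ half-twists. The sign of $n_i$ is the sign that the crossings have when both strands are oriented in the same direction. We assume that the result is a knot, which is a condition on parities only. The families of~\cite[Section 2.3.3]{LS}, where each crossing of a diagram becomes a 2-braid, are of this type. After an affine change of parameters, every such family is a braiding sequence.

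A vertex is {\it parallel} or {\it antiparallel} according to the orientations of its two strands. The two corners off the axis lie in the {\it side faces} of the vertex.

\begin{definition}
A vertex is nugatory if its side faces coincide. Two non-nugatory vertices are equivalent if they have the same pair of side faces. The equivalence classes are called flype classes, and $t(D)$ is their number. For a class $C$ we put $N_C=\sum_{i\in C}n_i$.
\end{definition}

\noindent Going along the knot, we read a cyclic word in which each vertex occurs twice. Vertices $i$ and $j$ are {\it interlaced} if they occur in the order $i,j,i,j$.

\subsection{Evolution formulas}

\begin{definition}
An exponential series is an element of $\C[n][[\hbar]]$ given by a finite sum
\begin{equation}\label{exp}
 F(n)=\sum_{d\ge0}F_d(n)\,\hbar^d=\sum_l c_l(\hbar)\,e^{\langle\lambda_l(\hbar),\,n\rangle},\qquad c_l\in\C[[\hbar]],\quad\lambda_l\in(\hbar\,\C[[\hbar]])^k .
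\end{equation}
\end{definition}

\begin{lemma}\label{evol}
On a braiding sequence every Wilson loop is an exponential series.
\end{lemma}

\begin{proof}
The framed Kontsevich integral of a knot can be computed by a functor $Z$ on parenthesised tangles, built from any Drinfeld associator~\cite{LM}. There is an associator which is the exponential of a Lie series with rational coefficients~\cite{Drinfeld}, and we use this one. Choose the same parentheses at both ends of each box.

For a pure braid $\beta$, the element $Z(\beta)$ is a product of exponentials of rational Lie series in the horizontal chords $t_{ab}$. By the Baker--Campbell--Hausdorff formula, $Z(\beta)=\exp X$ for one such series $X$. The weight system sends $t_{ab}$ to $\hbar\,\Omega_{ab}$, where $\Omega_{ab}$ is the split Casimir operator on a tensor product of copies of $R$ and its dual. Since $G$ is compact, $\Omega_{ab}$ is Hermitian.

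Put $\hbar=i\eta$. Anti-Hermitian operators form a real Lie algebra, so the image of $X$ is $i\sum_{j\ge1}H_j\eta^j$ with Hermitian $H_j$. Such a series is diagonalisable over $\C[[\eta]]$, see Appendix~\ref{app:diag}. Therefore the image of $Z(\beta^p)$ is $\sum_a e^{p\,\mu_a(\hbar)}P_a(\hbar)$, where $\mu_a\in\hbar\,\C[[\hbar]]$ and the matrices $P_a$ over $\C[[\hbar]]$ do not depend on $p$.

The rest of the diagram gives a fixed multilinear function of the operators in the boxes. Passing to zero framing multiplies the result by $e^{c\hbar w}$, where $c$ is a constant and the writhe $w$ is affine in $n$. This gives~\eqref{exp} at integer $n$, and hence as an identity between polynomial coefficients.
\end{proof}

For the Jones polynomial of an evolutionary family we need an explicit version, which is a form of the twist-bracket of Champanerkar and Kofman~\cite{CK2}. Put $A=e^{-\hbar/4}$ and $\delta=-A^2-A^{-2}$. In the Kauffman bracket a half-twist is $\sigma=A+A^{-1}e$, where $e$ is the cup-cap and $e^2=\delta e$. Hence
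\begin{equation}
 \sigma^{n_i}=A^{n_i}(1+y_ie),\qquad y_i=\frac{x_i-1}{\delta},\qquad x_i=(-A^{-4})^{n_i}=(-1)^{\varepsilon_i}e^{\hbar n_i}.
\end{equation}
For a set $S$ of vertices, place $e$ at the vertices of $S$ and the trivial braid at all others. Let $\ell(S)$ be the number of resulting circles. Including the writhe factor, we get
\begin{equation}\label{jones}
 J^{\K_n}=(-1)^{\sum\varepsilon_i}\,e^{\hbar\kappa(n)}P,\qquad P=\sum_S\delta^{\,\ell(S)-1}\prod_{i\in S}y_i,\qquad
 \kappa(n)=\frac12\sum_{i\ {\rm parallel}}n_i-\sum_{i\ {\rm antiparallel}}n_i .
\end{equation}

\section{Main results}\label{sec:main}

The first two statements hold for every $k$-parametric braiding sequence and every set $\cR$ of Wilson loops.

\begin{statement}\label{S1}
The number of algebraically independent elements of $\fW_\cR$ is exactly $k-\dim L_\cR$.
\end{statement}

\noindent In particular, suppose that a braiding sequence has fewer than $k$ independent Vassiliev invariants. Then there is a non-zero $v\in\Z^k$ such that $\K_{n+v}$ and $\K_n$ have the same Wilson loops for all $n$, $G$ and $R$. In the other direction, if a single coefficient of a Wilson loop cannot be written through fewer than $k$ linear forms, then there are $k$ independent invariants.

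\begin{statement}\label{S2}
Let $\Q[n]^L$ be the ring of polynomials invariant under shifts by $L=L_\cR$. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $\fW_\cR$ is finitely generated;
\item[(ii)] $\fW_\cR$ has no proper level line;
\item[(iii)] $\Q[n]^L$ is a finitely generated $\fW_\cR$-module.
\end{enumerate}
If they hold and $L$ consists of periods of $\fV$ (for instance, if $L=0$), then $\fV$ is finitely generated. If $\fV$ has a level line with direction outside $L$, then $\fV$ is infinitely generated.
\end{statement}

\noindent Both statements are false for general subalgebras of $\Q[n]$. The algebra $\Q[n_1n_2]$ has no non-zero periods but only one independent element. The algebra $\Q[n_1,n_1n_2]$ is finitely generated but has a proper level line.

For evolutionary families the conditions can be read off the diagram.

\begin{statement}\label{S3}
A 2-strand evolutionary family has exactly $t(D)$ algebraically independent Vassiliev invariants, and they can be chosen among the coefficients of the Jones polynomial. Its Vassiliev algebra is finitely generated if and only if
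\begin{equation}\label{sum}
 \K_n=\mathop{\#}_{C}\,T[2,N_C]\qquad\text{for all }n,
\end{equation}
where $C$ runs over the flype classes. This happens exactly when any two interlaced vertices are equivalent.
\end{statement}

\noindent As we shall see, the knot $\K_n$ itself depends only on the $t(D)$ numbers $N_C$. So in these families an independent invariant is lost only when a parameter is redundant. Infinite generation turns out to be the rule. Fixing a parameter can restore finite generation: for every $k$ and every fixed even $a$, the pretzel knots $P(a,n_1,\dots,n_k)$ with odd $n_i$ have a finitely generated algebra with $k$ independent elements (Section~\ref{sec:pretzel}).

\begin{statement}\label{S4}
In any polynomial family there is one Vassiliev invariant which separates every pair of members that some Vassiliev invariant separates. In a braiding sequence, the set of $n\in\Z^k$ with prescribed values of the Wilson loops from $\cR$ is a finite union of cosets of subgroups of $\Z^k$. Under the conditions of Statement~\ref{S2}, this set consists of boundedly many cosets of $L_\cR\cap\Z^k$, with a bound independent of the prescribed values.
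\end{statement}

\noindent Thus, whenever Vassiliev invariants classify the knots of a polynomial family, a single one does.

\begin{statement}\label{S5}
The Vassiliev algebra of every 1-parametric polynomial family is finitely generated. For every $k\ge2$ there is a $k$-parametric polynomial family of pairwise distinct knots with at most one algebraically independent Vassiliev invariant. In this family, invariants of order $\le d$ have degree $\le d$.
\end{statement}

\noindent The first part is the conjecture of~\cite{LS}, and it reduces to a classical fact of algebra. The second part answers their question for general polynomial families, while Statements~\ref{S1} and~\ref{S3} address it for braiding sequences and evolutionary families.

\section{One-parametric families}\label{sec:one}

\paragraph{Primality.} It is classical that every subalgebra of $\Q[n_1]$ is finitely generated, and we recall the proof. If $\fV=\Q$, there is nothing to do. Otherwise take $f\in\fV$ of degree $m\ge1$. The ring $\Q[n_1]$ is a free module over the principal ideal domain $\Q[f]$ with basis $1,n_1,\dots,n_1^{m-1}$. So $\fV/\Q[f]$ is a submodule of a free module of rank $m-1$, and it has at most $m-1$ generators. Together with $f$ they generate the algebra $\fV$. This proves the first part of Statement~\ref{S5}, with at most $m$ generators. In particular, two generators suffice if the invariant of order two has degree one or two.

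\paragraph{Generation with control of the order.} We understand generation as for abstract algebras, as is done for the twist knots in~\cite[Section 4.3]{LS}. One could require more, namely that an invariant of order $\le d$ be a combination of products of generators of total order $\le d$. In this sense the conjecture fails already for the twist knots ${\rm Tw}_{2p}$.

Indeed, on this family an invariant of order $d\ge1$ has degree $\le d-1$ in $p$, and the invariant of order two has degree one~\cite[Sections 2.3.2 and 4.3]{LS}. By~\eqref{jones}, $J=c_0+c_1e^{\pm2\hbar p}$. The coefficient of $\hbar^2$ has degree one, so $c_1$ has a simple zero at $\hbar=0$. Hence the coefficient of $\hbar^d$ has degree exactly $d-1$ for all $d\ge2$. But if all generators have order $\le d_0$, their products of total order $\le d$ have degree at most $(1-1/d_0)\,d$. This is less than $d-1$ when $d>d_0$.

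\section{Two-parametric families}\label{sec:two}

Here we apply the results to the families left undecided in~\cite{LS}. The invariants $\V_2$ and $\V_3$ of orders two and three lie in $\fW_J$. If they are not both constant on any complex line, then $L_J=0$ and $\fW_J$ has no level lines. In that case $\fV$ is finitely generated by Statement~\ref{S2}. The pretzel formulas below are from~\cite[Appendices A and B]{LS}, see also~\cite{Sleptsov}.

\subsection{Example of pretzel $P(m,n,\overline2)$ family}

Up to constant factors, the leading forms of $\V_2$ and $\V_3$ are $m^2+n^2$ and $m^3+n^3$. They have no common non-zero root, so there is no level line and $\fV$ is finitely generated. This confirms the finiteness expected in~\cite[Section 5.3]{LS}. We do not claim that the particular generators proposed there suffice.

\subsection{Example of $P(m,m,\overline{2n})$ family}\label{sec:mm2n}

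In this case
\begin{equation}
 \V_2=m^2-4mn-1,\qquad \V_3=\tfrac23\left(m^3-9m^2n+6mn^2-m+3n\right).
\end{equation}
The direction $(a,b)$ of a level line must satisfy $a(a-4b)=0$ and $a(a^2-9ab+6b^2)=0$. The choice $a=4b\neq0$ violates the second equation, so $a=0$. On a line $m={\rm const}$ the invariant $\V_2$ is constant only if $m=0$, and there $\V_3=2n$ is not constant. Hence $\fV$ is finitely generated, although the leading forms of $\V_2$ and $\V_3$ have a common root.

For comparison, the full pretzel family $P(n_1,n_2,n_3)$ has three flype classes, and its algebra is infinitely generated by Statement~\ref{S3}. Indeed, it is not of the form~\eqref{sum}: for all parameters odd it contains prime knots with all $|n_i|\ge3$, and the same is true when one parameter is even.

\subsection{Example of torus family}\label{sec:torus}

For $T[m,n]$ one can normalise $\V_2=(m^2-1)(n^2-1)$ and $\V_3=mn\,\V_2$. This pair classifies torus knots~\cite{AL}: if $\V_2\ne0$, it determines $mn$ and $m^2+n^2$, and $\V_2=0$ only for the unknot. With the injective polynomial $\pi$ of~\eqref{pi} below, $\pi(\V_2,\V_3)$ is an explicit single Vassiliev invariant, of order $\le12$, which classifies all torus knots.

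\section{$k$-parametric families}\label{sec:k}

\subsection{Two properties of exponential series}

Let $E\supset\C$ be a field with a non-Archimedean absolute value such that $|c|=1$ for all non-zero $c\in\C$. We call such a field {\it admissible}. For $x\in E^k$, the complex linear forms $\varphi$ with $|\varphi(x)|\le1$ make up a vector space. Let $W(x)\subset\C^k$ be their common kernel. Thus
\begin{equation}\label{W}
 |\varphi(x)|>1\quad\Longleftrightarrow\quad\varphi\text{ does not vanish identically on }W(x).
\end{equation}
One may think of $x$ as a point going to infinity, and of $W(x)$ as the directions in which it goes.

\begin{lemma}\label{key}
Let $F$ be an exponential series, and let $|F_d(x)|\le1$ for all $d$. Then for all $v\in W(x)$ and all $d$ we have $F_d(x+sv)=F_d(x)$ in $E[s]$.
\end{lemma}

\begin{proof}
Choose complex linear coordinates $n=(n',n'')$ in which $W(x)=\{n''=0\}$. All components of $x''$ have absolute value $\le1$. Every non-trivial complex linear combination of the components of $x'$ has absolute value $>1$. Collect the terms of~\eqref{exp} with the same dependence on $n'$:
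\begin{equation}\label{group}
 F(n)=\sum_\mu g_\mu(n'')\,e^{\langle\mu,n'\rangle}.
\end{equation}
Here $\mu$ runs over finitely many distinct vectors with entries in $\hbar\,\C[[\hbar]]$, among which we include $\mu=0$. The coefficients of $g_\mu(n'')$ are complex polynomials in $n''$. It is enough to prove that $g_\mu(x'')=0$ for $\mu\ne0$.

Let $\Lambda\subset E[[\hbar]]$ be the ring of series with bounded coefficients, with the norm $\|\sum a_j\hbar^j\|=\sup_j|a_j|$. This norm is multiplicative, since it is the limit of the Gauss norms $\max_j|a_j|\rho^j$ as $\rho\to1^-$. So it extends to an absolute value on the fraction field $M\subset E((\hbar))$ of $\Lambda$. Denote $\partial/\partial\hbar$ by a dot. On $\Lambda$ we have $\|\dot g\|\le\|g\|$, and therefore
\begin{equation}\label{log}
 \|\dot g/g\|\le1\qquad\text{for all non-zero }g\in M .
\end{equation}
On the other hand, for $\mu\ne\nu$ the series $\langle\dot\mu-\dot\nu,x'\rangle$ lies in $\Lambda$, and one of its coefficients is a non-trivial complex combination of the components of $x'$. Hence
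\begin{equation}\label{big}
 \|\langle\dot\mu-\dot\nu,x'\rangle\|>1 .
\end{equation}

We claim that the series $e_\mu=e^{\langle\mu,x'\rangle}$ are linearly independent over $M$. If not, take a relation $\sum h_\mu e_\mu=0$ with the least number of non-zero terms. It has at least two terms. Differentiation gives
\begin{equation}
 \sum b_\mu h_\mu e_\mu=0,\qquad b_\mu=\dot h_\mu/h_\mu+\langle\dot\mu,x'\rangle\in M .
\end{equation}
All $b_\mu$ are equal, since otherwise the two relations would combine to a shorter one. For two different indices this means $\langle\dot\mu-\dot\nu,x'\rangle=\dot g/g$ with $g=h_\nu/h_\mu$. This contradicts~\eqref{log} and~\eqref{big}, and the claim follows.

The series $g_\mu(x'')$ lie in $\Lambda$, and so does $F(x)$ by assumption. As $e_0=1$, equation~\eqref{group} at $n=x$ is a linear relation between the $e_\mu$ over $M$. Hence $g_\mu(x'')=0$ for $\mu\neq0$.
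\end{proof}

\begin{lemma}\label{jets}
Let $B\subset\Q[n]$ be a finitely generated algebra containing all coefficients of an exponential series $F$. If $n^0+\C v$ is a level line of $B$, then $\partial_vF=0$ identically.
\end{lemma}

\begin{proof}
Subtract from the generators of $B$ their values on the line. Every $f\in B$ is a complex polynomial in the resulting functions, which vanish on the line. Fix a multi-index $\alpha$. Products of more than $|\alpha|$ of these functions do not contribute to $(\partial^\alpha f)(n^0+sv)$. So there is $m\ge1$ such that this polynomial in $s$ has degree $<m$ for all $f\in B$.

By~\eqref{exp} we can write
\begin{equation}
 (\partial^\alpha F)(n^0+sv)=\sum_\omega b_\omega\,e^{s\omega},
\end{equation}
with finitely many distinct $\omega\in\hbar\,\C[[\hbar]]$ and with $b_\omega\in\C[[\hbar]]$. All derivatives in $s$ of order $j\ge m$ vanish, which at $s=0$ gives $\sum_\omega b_\omega\omega^j=0$. By the Vandermonde determinant, $b_\omega=0$ for $\omega\ne0$. Hence $(\partial^\alpha\partial_vF)(n^0)=0$. Since $\alpha$ is arbitrary, $\partial_vF=0$.
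\end{proof}

\subsection{Arbitrary braiding sequence}\label{sec:braid}

By Lemma~\ref{evol}, the algebra $\fW=\fW_\cR$ is generated by the coefficients of a set of exponential series. Choose rational coordinates in which $L_\cR$ is a coordinate subspace, and set the variables along it to zero. The series remain exponential and the algebra is unchanged. So in proving Statement~\ref{S1} and the implication (ii)$\Rightarrow$(iii) we may assume that $L_\cR=0$. Let $\fW_\C\subset\C[n]$ be the complex span of $\fW$.

We use the following standard fact. If an element $\xi$ of a field $E$ is transcendental over a subfield $E_0\supset\C$, then $E$ has an admissible absolute value which is trivial on $E_0$ and has $|\xi|>1$. Indeed, take $|g|=2^{\deg g}$ on $E_0(\xi)$, and recall that a non-Archimedean absolute value extends to any larger field.

\paragraph{Algebraic independence.} Suppose that ${\rm trdeg}\,\fW<k$. Then some coordinate $n_i$ is transcendental over the fraction field $E_0$ of $\fW_\C$. Take an absolute value on $E=\C(n)$ which is trivial on $E_0$ and has $|n_i|>1$. Let $x=(n_1,\dots,n_k)\in E^k$ be the generic point. By~\eqref{W} there is a non-zero $v\in W(x)$. Lemma~\ref{key} gives $f(n+sv)=f(n)$ for all generators $f$ of $\fW$. So $v$ is a non-zero period, a contradiction. This proves Statement~\ref{S1}.

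\paragraph{Primality.} The implication (i)$\Rightarrow$(ii) is Lemma~\ref{jets} for $B=\fW$. The same lemma for $B=\fV$ gives the last assertion of Statement~\ref{S2}.

Assume (iii). The Artin--Tate lemma~\cite[Proposition 7.8]{AM} says that if a finitely generated $\Q$-algebra is a finite module over a subalgebra, then the subalgebra is finitely generated. It applies to every algebra between $\fW$ and $\Q[n]^L$. This gives (i), and also finite generation of $\fV$ when $\fV\subset\Q[n]^L$.

It remains to prove (ii)$\Rightarrow$(iii), with $L=0$. Suppose that some $n_i$ is not integral over $\fW_\C$. By Appendix~\ref{app:val}, there are an admissible field $E$ and a point $x\in E^k$ such that
\begin{equation}
 \max_j|x_j|>1,\qquad |f(x)|\le1\quad\text{for all }f\in\fW .
\end{equation}
Take a non-zero $v\in W(x)$. This vector does not depend on the choice of a Wilson loop, so Lemma~\ref{key} gives $f(x+sv)=f(x)$ for all $f\in\fW$. Thus the complex polynomials
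\begin{equation}
 \partial_v^{\,j}f,\qquad f\in\fW,\quad j\ge1,
\end{equation}
have a common zero $x$ over $E$, and so generate a proper ideal of $\C[n]$. By the Nullstellensatz they have a common zero $n^0\in\C^k$. Then $n^0+\C v$ is a level line. It is proper because $L=0$, which contradicts (ii).

Hence every $n_i$ satisfies a monic equation over $\fW_\C$. Applying to its coefficients a $\Q$-linear map $\C\to\Q$ with $1\mapsto1$, we get a monic equation over $\fW$. This gives (iii) and completes the proof of Statement~\ref{S2}.

\paragraph{Level sets.} Now let $L_\cR$ be arbitrary. Prescribing the Wilson loops from $\cR$ defines an algebraic subset of $\C^k$. Let $Y$ be one of its irreducible components, and let $T$ be the subspace of all $v$ with $Y+\C v=Y$. We show that $Y$ is a coset of $T$.

If it is not, some linear form $\varphi$ vanishes on $T$ and is not constant on $Y$. Let $x$ be the generic point of $Y$, with coordinates in $E=\C(Y)$. Then $\varphi(x)$ is transcendental over $\C$, and we choose an admissible absolute value with $|\varphi(x)|>1$. By~\eqref{W} there is $v\in W(x)$ with $\varphi(v)\ne0$. All coefficients of the Wilson loops at $x$ are complex numbers, so Lemma~\ref{key} applies. It shows that $Y+\C v$ lies in our algebraic set. The closure of $Y+\C v$ is irreducible and contains $Y$, so it equals $Y$. Thus $v\in T$, a contradiction.

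So the level set is a finite union of affine subspaces. The integer points of an affine subspace, if there are any, form a coset of a subgroup of $\Z^k$. Finally, if $\Q[n]^L$ has $m$ generators as a $\fW$-module, then each level set has at most $m$ points in $\C^k/L$. This proves the last two assertions of Statement~\ref{S4}.

\subsection{2-strand evolutionary families}

We regard each twist region as a solid cylinder containing its two strands. The following form of the flype move is used twice.

\begin{lemma}\label{rot}
Suppose that a 2-sphere cuts each cylinder from a set $I$ in one cross-section and does not meet the knot elsewhere. If $I=\{i\}$, the knot is unchanged under $n_i\mapsto n_i+2$. If $I=\{i,j\}$, it is unchanged under $(n_i,n_j)\mapsto(n_i+2,n_j-2)$.
\end{lemma}

\begin{proof}
After an isotopy, the sphere is round and the cross-sections are small discs at its poles. Rotate one of the two balls by $2\pi$ about the polar axis. This adds full twists of opposite handedness at the two poles and changes nothing else.
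\end{proof}

\paragraph{Algebraic independence.} For a nugatory vertex, there is a simple closed curve which runs in its side face and crosses its twist region once. For two equivalent vertices, there is a simple closed curve which runs in their side faces and crosses each of the two twist regions once. Cap such a curve by discs above and below the projection sphere. Lemma~\ref{rot} then shows that $\K_n$ depends only on the sums $N_C$. Hence $\fV$ lies in the polynomial ring in these $t(D)$ variables. We now prove that
\begin{equation}\label{LJ}
 L_J=\Big\{v\in\C^k:\ \sum_{i\in C}v_i=0\ \text{ for every flype class }C\Big\}.
\end{equation}
The inclusion $\supset$ has just been shown.

Let $v\in L_J$. By~\eqref{jones}, the polynomial $\big(\kappa(v)+\sum_iv_i\,x_i\partial_{x_i}\big)P$ vanishes at $x_i=(-1)^{\varepsilon_i}e^{\hbar n_i}$ for all $n$. Each $x_i$ independently takes infinitely many values, so this polynomial is zero. Since $x_i\partial_{x_i}=(y_i+\delta^{-1})\partial_{y_i}$, its coefficient at $\prod_{i\in S}y_i$, divided by $\delta^{\ell(S)-1}$, gives
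\begin{equation}\label{coef}
 \kappa(v)+\sum_{i\in S}v_i+\sum_{i\notin S}v_i\,\delta^{\,\ell(S\cup\{i\})-\ell(S)-1}=0 .
\end{equation}
Let $M(S)$ be the set of vertices $i\notin S$ whose two strands lie on different circles of the state $S$. By planarity, $\ell(S\cup\{i\})-\ell(S)$ is $-1$ for $i\in M(S)$ and $+1$ for the other $i\notin S$. Since $\delta^{-2}$ is not constant in $\hbar$, equation~\eqref{coef} implies
\begin{equation}\label{MS}
 \sum_{i\in M(S)}v_i=0\qquad\text{for every }S .
\end{equation}

Colour the faces of $D$ like a chessboard. The two side faces of a vertex have the same colour, and we give this colour to the vertex. Let $S_0$ be the set of white vertices. The circles of the state $S_0$ are the boundaries of the black faces, one for each face. Hence $M(S_0)$ is the set of non-nugatory black vertices. Let $j$ be such a vertex and let $C$ be its class. Adding $j$ to $S_0$ joins the circles of its two side faces, so
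\begin{equation}
 M(S_0\cup\{j\})=M(S_0)\setminus C .
\end{equation}
The difference of the two equations~\eqref{MS} is $\sum_{i\in C}v_i=0$. White classes are treated in the same way, and~\eqref{LJ} follows.

By Statement~\ref{S1}, ${\rm trdeg}\,\fW_J=t(D)$. Therefore ${\rm trdeg}\,\fV=t(D)$ as well, and a transcendence basis can be chosen among the coefficients of $J$.

\paragraph{Primality: an interlaced inequivalent pair.} The closed curve of a nugatory vertex separates the two arcs of the knot outside its cylinder. So a nugatory vertex is interlaced with no other vertex. Suppose that $i$ and $j$ are interlaced and not equivalent. We construct a level line of $\fV$.

We choose one or two cylinders and divide the arcs of the knot outside them into {\it upper} and {\it lower} ones.
\begin{itemize}
\item If one of the two vertices, say $i$, is antiparallel, we choose its cylinder alone. There are two arcs outside it, and each returns to the end of the cylinder that it left. We call one of them upper and the other lower.
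\item If both vertices are parallel, we choose both cylinders. Each has an entrance end and an exit end. Since the vertices are interlaced, two arcs lead from the exit of $i$ to the entrance of $j$, and we call them upper. The two other arcs lead from the exit of $j$ to the entrance of $i$, and we call them lower.
\end{itemize}
In both cases a chosen cylinder has upper arcs at one end and lower arcs at the other.

At all remaining vertices put the parameter equal to $0$ or $\pm1$, according to its parity. Choose the signs so that an upper arc passes over a lower arc whenever they cross. By a vertical isotopy we can place the upper arcs above the projection sphere and the lower arcs below it. Each chosen cylinder is then tilted and meets this sphere in one cross-section.

By Lemma~\ref{rot}, the knot does not change along an infinite arithmetic progression of parameters. In terms of the coordinate vectors ${\bf e}_1,\dots,{\bf e}_k$, its direction is ${\bf e}_i$ in the first case and ${\bf e}_i-{\bf e}_j$ in the second. A polynomial which is constant on the progression is constant on the complex line through it. So this is a level line of $\fV$. By~\eqref{LJ} its direction is not in $L_J$, and $\fV$ is infinitely generated by Statement~\ref{S2}.

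\paragraph{Primality: the remaining case.} Suppose that any two interlaced vertices are equivalent. We prove~\eqref{sum} by induction on $k$. Consider the graph whose edges join interlaced vertices.

Let this graph be connected. If $k=1$ and the vertex is nugatory, then $\K_n$ is the unknot, which is the empty connected sum. Otherwise all vertices form one class, say a black one. The Tait graph, with a node for each black face and an edge for each vertex of $D$, is connected, and all its edges join the same two nodes. So it has only these two nodes. Then the diagram is a closed 2-braid and $\K_n=T[2,\sum n_i]$.

Let the graph be disconnected, and fix one of its components. The letters of this component cut the cyclic word into gaps, and both occurrences of any other letter lie in the same gap. Taking a non-empty gap, we split the word into two non-empty subwords without common letters. Their vertex sets are connected and are joined by exactly two edges of $D$. So $D$ is a connected sum of two smaller graphs, and $\K_n$ is the connected sum of the corresponding knots. The two parts share only one black and one white face, so no flype class meets both parts. Within each part, nugatory vertices, classes and interlacement are the same as in $D$. The induction hypothesis gives~\eqref{sum}.

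It remains to show that~\eqref{sum} implies finite generation. For a series $F=\sum_lc_l(\hbar)\,e^{\hbar\langle a_l,n\rangle}$ with constant vectors $a_l$, define its {\it leading part}
\begin{equation}
 F^{\rm top}(z)=\sum_lc_l(0)\,e^{\langle a_l,z\rangle}.
\end{equation}
For any $n^0$, the coefficient of $s^d$ in $F_d(n^0+sv)$ equals the coefficient of $s^d$ in $F^{\rm top}(sv)$. So if $F$ is constant on a line with direction $v$, then $F^{\rm top}(sv)$ does not depend on $s$.

Formula~\eqref{jones} gives $J^{T[2,N]}=-e^{\hbar N/2}\big(\delta-(e^{\hbar N}+1)/\delta\big)$, and $\delta=-2$ at $\hbar=0$. Hence for the family~\eqref{sum}, in the variables $N_C$,
\begin{equation}\label{top}
 J^{\rm top}(z)=\prod_C\tfrac12\,e^{z_C/2}\left(3-e^{z_C}\right).
\end{equation}
If some $v_C\ne0$, then $J^{\rm top}(sv)$ equals $1$ at $s=0$ and vanishes at $s=(\log3)/v_C$. So $\fW_J$ has no proper level line. Since $L_J$ consists of periods of $\fV$, Statement~\ref{S2} shows that $\fV$ is finitely generated. This completes the proof of Statement~\ref{S3}.

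\subsection{Pretzel families with a fixed even parameter}\label{sec:pretzel}

Fix an even number $a$, and consider the knots $P(a,n_1,\dots,n_k)$ with odd $n_i$. In~\eqref{jones} the number $a$ enters only through exponentials of multiples of $\hbar a$, which equal $1$ at $\hbar=0$. So the leading part of $J$ with respect to $n_1,\dots,n_k$ does not depend on $a$. For $a=0$ the knot is $T[2,n_1]\#\cdots\#T[2,n_k]$. Thus the leading part is~\eqref{top} with $k$ factors, and $\fW_J$ has no level lines at all.

By Statements~\ref{S1}, \ref{S2} and~\ref{S4}, the algebra $\fV$ is finitely generated and has $k$ independent elements. Moreover, the number of parameter values with a given Jones polynomial is uniformly bounded.

\subsection{Complete invariant}

The polynomial $u(a)=2a^2+a$ maps $\Z$ injectively to $\Z_{\ge0}$. The map $(p,q)\mapsto(p+q)^2+p$ is injective on $\Z_{\ge0}^2$, because the integer part of the square root of its value is $p+q$. Therefore
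\begin{equation}\label{pi}
 \pi(a,b)=\big(u(a)+u(b)\big)^2+u(a)
\end{equation}
is injective on $\Z^2$. Put $\pi_1=u$ and $\pi_{m+1}(a_1,\dots,a_{m+1})=\pi(\pi_m(a_1,\dots,a_m),a_{m+1})$. Each $\pi_m$ is an injective polynomial map $\Z^m\to\Z_{\ge0}$.

Take any polynomial family. By the Hilbert basis theorem, the ideal of $\Q[n,n']$ generated by all $f(n)-f(n')$, $f\in\fV$, is generated by finitely many of these differences. Let them come from Vassiliev invariants $f_1,\dots,f_m$, scaled to have integer coefficients on the family. Then $\pi_m(f_1,\dots,f_m)$ is a Vassiliev invariant. If it takes the same value on $\K_n$ and $\K_{n'}$, then so does each $f_j$, and hence so does every Vassiliev invariant. This finishes the proof of Statement~\ref{S4}.

\subsection{A family with at most one algebraically independent invariant}

Let $r=\deg\pi_k$. There is a non-trivial knot $\mathcal N$ whose Vassiliev invariants of order $<r$ are those of the unknot~\cite{Stanford}. Let $\K_n$ be the connected sum of $\pi_k(n)$ copies of $\mathcal N$. These knots are pairwise distinct, since their genera are distinct.

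A primitive, i.e.\ additive, Vassiliev invariant $\V$ takes the value $\pi_k(n)\,\V(\mathcal N)$ on $\K_n$. This is zero if the order of $\V$ is less than $r$, and has degree $\le r$ otherwise. Every invariant of order $\le d$ is a combination of products of primitive ones of total order $\le d$~\cite{CDM}. So on our family it is a polynomial in $\pi_k(n)$, of degree $\le d$ in $n$. Hence $\fV\subset\Q[\pi_k]$, which proves the second part of Statement~\ref{S5}.

\section{Conclusion}

We have shown that the algebra of Wilson loop coefficients on a braiding sequence is governed by linear objects in the parameter space. Periods determine the number of independent invariants, level lines decide finite generation, and level sets are finite unions of affine subspaces. For 2-strand evolutionary families this gives the number of independent elements and the finite generation criterion for the whole Vassiliev algebra in terms of the diagram.

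Two questions remain open here. First, for a general braiding sequence our criteria are exact for Wilson algebras. For the full algebra $\fV$ they give no answer when a period or a level line of all Wilson loops is not one for $\fV$. We do not know whether this occurs. Second, outside evolutionary families we have not proved that an integer period of all Wilson loops comes from an isotopy of knots. By Statement~\ref{S1}, a braiding sequence of pairwise distinct knots with fewer than $k$ independent Vassiliev invariants would contain infinitely many knots with the same Wilson loops for all gauge groups and representations.

\appendix

\section{Diagonalisation of Hermitian series}\label{app:diag}

We show that a series $H=\sum_{j\ge0}H_j\eta^j$ with Hermitian matrix coefficients is conjugate over $\C[[\eta]]$ to a diagonal one. This is the formal version of Rellich's theorem. We use induction on the size of the matrices.

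If all $H_j$ are scalar, there is nothing to prove. Otherwise, after subtracting a real scalar series and dividing by a power of $\eta$, we may assume that $H_0$ is not scalar. Split all matrices into blocks according to the distinct eigenvalues $h_a$ of $H_0$.

Let $j\ge1$ and let $Y$ be anti-Hermitian. Conjugation by $\exp(\eta^jY)$ keeps all coefficients Hermitian, preserves $H_0,\dots,H_{j-1}$, and adds $[Y,H_0]$ to $H_j$. The anti-Hermitian matrix with blocks
\begin{equation}
 Y_{aa}=0,\qquad Y_{ab}=\frac{(H_j)_{ab}}{h_a-h_b}\quad(a\ne b)
\end{equation}
makes $H_j$ block diagonal. Do this for $j=1,2,\dots$ in turn. The product of the conjugating matrices converges in the $\eta$-adic topology. The result is a direct sum of Hermitian series of smaller size, and the induction hypothesis applies.

\section{Absolute values and integral dependence}\label{app:val}

Let $B\subset\C[n]$ be a $\C$-subalgebra, not necessarily finitely generated, over which some $n_i$ is not integral. We construct an admissible field $E$ and a point $x\in E^k$ with $\max_j|x_j|>1$ and $|f(x)|\le1$ for all $f\in B$.

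The integral closure of $B$ in $\C(n)$ is the intersection of the valuation rings that contain $B$~\cite[Corollary 5.22]{AM}. So there is a valuation ring $O\supset B$ of $\C(n)$ with $n_i\notin O$. Let $\xi$ be a coordinate of the least valuation. Then $\xi^{-1}$ is a non-unit of $O$, and $n_j/\xi\in O$ for all $j$. The ideals
\begin{equation}
 \mathfrak p=\bigcap_{m\ge1}\xi^{-m}O,\qquad\mathfrak q=\sqrt{\xi^{-1}O}
\end{equation}
are, respectively, the largest prime ideal not containing $\xi^{-1}$ and the smallest prime ideal containing it. No prime ideal lies strictly between them. Hence $O_{\mathfrak q}/\mathfrak p$ is a valuation ring of rank one in the field $E=O_{\mathfrak p}/\mathfrak p$, and it is the unit ball of a non-Archimedean absolute value.

This absolute value is trivial on $\C$, because $\C\subset O$. All $n_j$ lie in $O_{\mathfrak p}$, and we let $x_j$ be their images in $E$. Since $B\subset O$, we have $|f(x)|\le1$ for $f\in B$. Since $\xi^{-1}\in\mathfrak q\setminus\mathfrak p$, the image of $\xi$ has absolute value greater than $1$.

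\end{document}
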